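\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{keywords}{Keywords}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cs}{\widetilde{\operatorname{ch}}}
\newcommand{\Str}{\operatorname{Tr}_s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\BB}{\mathbb B}

\begin{document}
\title{Transgression of the families index theorem for the Euler operator
by dilation of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Berthomieu's transgression of the families index
theorem for the fibrewise Euler operator, with kernels of varying dimension.

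The Bismut superconnection is replaced by $d_M+t\delta$, where $d_M$ is the
exterior derivative of the total space and $\delta$ is a fibrewise
codifferential. Pulling forms back by a dilation reduces its small time limit to
a computation with constant coefficients. The only analytic input is the
existence of heat kernels and the locality of their expansion.

The direct image on free multiplicative $K$-theory and the
Grothendieck-Riemann-Roch theorem for relative $K$-theory are then recovered.
\begin{keywords} families index, Chern-Simons transgression, superconnections,
multiplicative $K$-theory.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 58J20, secondary: 19L50, 58J28, 58J35.
\end{abstract}

\section{Introduction:}
Let $\pi\colon M\to B$ be a proper submersion of compact manifolds, with oriented
fibres $Z$ of dimension $n$. For a complex vector bundle $\xi$ on $M$, Berthomieu
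constructed in \cite{Be1} explicit representatives of the index
$\pi_*^{\rm Eu}[\xi]\in K^0_{\rm top}(B)$ of the fibrewise operator $d+d^*$. He
compared them by means of \emph{links}, which are stable isomorphisms taken up to
isotopy (see \S\ref{s:links}).

Fix a metric $g^Z$ on the vertical tangent bundle $TZ$ and a horizontal
distribution $T^H\!M$. Let $\nabla_{TZ}$ be the associated Levi-Civita connection
and $e(\nabla_{TZ})$ its Euler form, which is zero for odd $n$. The main result
of \cite{Be2} (see also \cite{Be3}) is the following.

\begin{theorem*}
Let $\nabla_\xi$ be a connection on $\xi$, let $F^\pm$ be vector bundles on $B$
with connections $\nabla_{F^\pm}$, and let $[\ell]$ be a link between $F^+-F^-$
and one of the representatives of $\pi^{\rm Eu}_*[\xi]$. These data determine an
odd form $\tau$ on $B$, modulo exact forms, such that
\begin{equation}\label{main}
d\tau=\int_Ze(\nabla_{TZ})\ch(\nabla_\xi)-\ch(\nabla_{F^+})+\ch(\nabla_{F^-})
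\end{equation}
and with the following properties:
\begin{enumerate}
\item[(i)] $\tau$ commutes with pull-backs along smooth maps $B'\to B$;
\item[(ii)] $\tau$ is additive under direct sums;
\item[(iii)] $\tau$ is real if $\nabla_\xi$ and $\nabla_{F^\pm}$ preserve hermitian metrics;
\item[(iv)] $\tau=0$ if $n$ is odd, $F^\pm=0$ and $[\ell]$ is the canonical link of
\cite[\S3.2.3]{Be1};
\item[(v)] $\tau$ is unchanged if the representative is changed and $[\ell]$ is
composed with the canonical link between the two representatives.
\end{enumerate}
\end{theorem*}
The sign in \eqref{main} is that of the body of \cite{Be2}. The introduction of
that paper states the formula for $-\tau$.

In \cite{Be2}, $\tau$ is built from a Bismut-Cheeger $\eta$-form \cite{BC}. The
proof needs the local families index theorem \cite{Bi}, in the version of Bismut
and Lott \cite{BL} extended to nonflat bundles. It also needs the large time
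limit of superconnections with a kernel \cite[Chapter 9]{BGV}. The second
ingredient can be avoided by making the operator invertible, as in
\cite{MP,Bu,BS,FL}; Ho \cite{Ho} does this for the Euler operator. But these
treatments still rely on the local families index theorem, whose proof combines
a Lichnerowicz formula for the Bismut superconnection, a rescaling of Clifford
variables, and Mehler's formula.

The purpose of this paper is to remove that ingredient. We give up
self-adjointness and use the superconnection
\[A_t=d_M+t\delta,\]
where $\delta$ extends the fibrewise codifferential. Dilate the fibres by
$\sqrt t$ around the diagonal of $M\times_BM$, and let the dilation act on
differential forms by pull-back. Then $d_M$ keeps its form and $t\delta$ has a
limit, so no singular term appears. The limiting curvature is a flat Laplacian
plus a constant matrix, whose exponential gives the Pfaffian. No index theorem
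is quoted. Reality is obtained at the end by averaging, and for odd $n$ the
theorem needs no analysis.

Several ideas are borrowed. The use of $d_M$ as a superconnection is from
\cite{BL}. The dilation is a variant of Getzler's rescaling \cite{Ge}, combined
with a homogeneity argument in the manner of \cite{ABP}. For a single manifold,
Mathai \cite{Ma} obtained the Thom form from the heat kernel on forms.
Codifferentials written with interior products and Lie derivatives are familiar
from stochastic flows \cite{ELL}. The invertible perturbations of
\S\ref{s:links} are Bunke's tamings \cite{Bu}.

Section \ref{s:trans} proves the theorem. Section \ref{s:appl}, which is not
needed for that proof, shows that the form constructed here serves for the
direct images and the Riemann-Roch formula of \cite{Be2}.

\section{Transgression of the families index theorem}\label{s:trans}
\subsection{The de Rham superconnection:}
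Let $\cE=\cE^+\oplus\cE^-$ be the bundle on $B$ of $\xi$-valued forms along the
fibres, graded by parity. The distribution $T^H\!M$ identifies $\Omega(M,\xi)$
with $\Omega(B,\cE)$. Let $N$ and $N_H$ be the operators of total and horizontal
degree. All brackets are supercommutators.

Let $d_M$ be the exterior derivative on $\Omega(M,\xi)$ defined by $\nabla_\xi$,
so that $d_M^2=R^\xi$ is the curvature of $\xi$. Choose a hermitian metric
$h^\xi$, call $\nabla_\xi^*$ the adjoint connection, and put
$\theta=\nabla_\xi^*-\nabla_\xi$. Let $d_Z$ be the restriction of $d_M$ to the
fibres and $D=d_Z+d_Z^*$.

For a local oriented orthonormal frame $(e_i)$ of $TZ$, put
$\omega_{ij}=g^Z(\nabla_{TZ}e_j,e_i)$. With $\mathcal L_X=[d_M,\iota_X]$, define
operators on $\Omega(M,\xi)$ by
\begin{equation}\label{delta}
\delta=-\sum_i\iota_{e_i}\Big(\mathcal L_{e_i}-\sum_j\omega_{ji}\wedge\iota_{e_j}
+\theta(e_i)\Big),\qquad A_t=d_M+t\delta,\qquad A=A_1.
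\end{equation}
We shall use only that $\nabla_{TZ}$ is euclidean and is torsion free along the
fibres.

\begin{lemma}
The operator $\delta$ does not depend on the frame. The operator $A$ is a
superconnection on $\cE$ whose part of horizontal degree $0$ is $D$. On each
fibre, $A^2$ is a generalized Laplacian, that is, a second order operator with
scalar principal symbol $|\zeta|^2$.
\end{lemma}
\begin{proof}
Since $\mathcal L_{fX}=f\mathcal L_X+df\wedge\iota_X$, the operator
\[\mathcal L_X-\sum_jg^Z(\nabla_{TZ}X,e_j)\wedge\iota_{e_j}+\theta(X)\]
is $C^\infty(M)$-linear in the vertical field $X$. So $\delta$ is well defined.
On a fibre, this operator is the covariant derivative along $X$ for
$\nabla_{TZ}$ and $\nabla_\xi^*$, because there is no torsion. Hence $\delta$
restricts to $d_Z^*$.

For vertical $X$, both $\iota_X$ and $\mathcal L_X$ supercommute with forms pulled
back from $B$. Thus $A$ is a superconnection and $A^2$ differentiates only along
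the fibres. The principal symbol of $A$ is
$i(\zeta\wedge-\sum_j\zeta(e_j)\iota_{e_j})$, with square $\sum_j\zeta(e_j)^2$.
\end{proof}

We use two classical facts about a smooth family $H$ of generalized Laplacians
on closed $n$-manifolds, not necessarily self-adjoint
\cite[Theorems 2.26, 2.30, 2.48 and the appendix to Chapter 9]{BGV}.
\begin{itemize}
\item[(H1)] The kernel of $e^{-sH}$ is smooth in $s>0$, in the two points and in
the parameters. This persists if a finite rank summand and a smooth family of
smoothing operators are added.
\item[(H2)] In any chart and trivialisation, this kernel, taken with respect to
Lebesgue measure, has an expansion $\sum_{j\ge0}s^{j-n/2}a_j(H)$ on the diagonal
as $s\to0$. The expansion may be differentiated in the point and the parameters.
The value of $a_j(H)$ at a point is a universal smooth function of a finite jet
of the coefficients of $H$ there.
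\end{itemize}
Let $\phi$ divide forms of degree $2k$ or $2k-1$ by $(2\pi i)^k$. For a path of
superconnections $\BB_t$ whose curvatures are as in (H1), put
\[\ch(\BB_t)=\phi\Str e^{-\BB_t^2},\qquad
\beta(\BB_t)=\phi\Str\big(\partial_t\BB_t\,e^{-\BB_t^2}\big).\]
Duhamel's formula and the vanishing of $\Str$ on supercommutators give, as usual,
\begin{equation}\label{quillen}
\partial_t\ch(\BB_t)=-d\beta(\BB_t).
\end{equation}

\subsection{Small time limit of its Chern character:}
\begin{proposition}\label{p:local}
As $t\to0$, with all derivatives and locally uniformly on $B$,
\[\ch(A_t)=\int_Ze(\nabla_{TZ})\ch(\nabla_\xi)+\mathcal O(t^{1/2}),\qquad
\beta(A_t)=\mathcal O(t^{-1/2}).\]
\end{proposition}
\begin{proof}
\emph{Step 1: the supertrace as a restriction to the diagonal.}
Let $p(x,y)=x$ and $q(x,y)=y$ be the projections of $M\times_BM$. Regard $q$ as
the family obtained by pulling $\pi$ back along $\pi$, with all data pulled back
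by $p$. Its operators and heat kernels over $y$ are the $\wedge T_y^*M$-linear
extensions of the original ones, and we keep the same names for them.

Fix $y_0\in M$. Near $y_0$, choose a chart in which $\pi$ is a linear projection,
a trivialisation of $\xi$, and a frame $(e_i)$ with $\omega(y_0)=0$. Near
$(y_0,y_0)$, use the coordinates $(y,v)$ defined by
\[x=y+\sum_iv^ie_i(y).\]
At $v=0$, Lebesgue measure in $v$ is the riemannian measure of the fibre. For an
even $\wedge T_y^*M$-linear endomorphism $\Phi$ of
$\wedge T^*_{(y,0)}(M\times_BM)\otimes\xi_y$, put
\[\sigma(\Phi)=\operatorname{Tr}_\xi\Big(\Phi(dv^1\cdots dv^n)\big|_{dv=0}\Big)
\in\wedge T_y^*M.\]
Let $e^i\in T^*_yM$ be dual to $e_i$ and vanish on $T^H\!M$. We claim that if
$\Phi$ comes from
$\wedge T^*B\,\widehat\otimes\operatorname{End}(\wedge T_y^*Z\otimes\xi_y)$, then
\begin{equation}\label{str}
\text{the part of $\sigma(\Phi)$ of vertical degree $n$ is }
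(-1)^n\Str(\Phi)\,e^1\cdots e^n.
\end{equation}
Indeed, $dv^i=p^*e^i-q^*e^i$ at $v=0$, and $\Phi$ acts on the $p^*e^i$ and is
linear over the $q^*e^i$. In the expansion of $\prod_i(p^*e^i-q^*e^i)$, the term
containing the monomial $p^*e^I$ restricts on $dv=0$ to
$(-1)^{n-|I|}e^1\cdots e^n$. If $e^I$ is first replaced by a different monomial,
the restriction has no part of vertical degree $n$. This proves \eqref{str}.

\emph{Step 2: homogeneity.}
Let $\rho_{j,k}$ be the part of $\sigma(a_j(A^2))$ of total degree $n+k$. Since
$d_M$ has degree $1$ and $\delta$ has degree $-1$, we have
$A_t=t^{1/2}\,t^{-N/2}A\,t^{N/2}$. Therefore
\begin{equation}\label{hom}
\text{the part of $\sigma(a_j(A_t^2))$ of degree $n+k$ is }
t^{j-(n+k)/2}\rho_{j,k}.
\end{equation}
By the same identity, (H2) and \eqref{str}, the part of $\Str e^{-A_t^2}$ of
degree $k$ has the expansion
\begin{equation}\label{exp}
(-1)^n\sum_{j\geq0}t^{j-(n+k)/2}\int_Z\rho_{j,k}.
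\end{equation}
Only the part of $\rho_{j,k}$ of vertical degree $n$ enters here, and by
\eqref{str} it is independent of the local choices. It remains to compute
$\rho_{j,k}(y_0)$ for $2j\le n+k$.

\emph{Step 3: dilation.}
Put $m_\varepsilon(y,v)=(y,\varepsilon v)$ and
$A^\varepsilon=m_\varepsilon^*A_{\varepsilon^2}(m_\varepsilon^*)^{-1}$. The dilation
multiplies the form $dv^1\cdots dv^n$ and Lebesgue measure by the same factor
$\varepsilon^n$, and these factors cancel in $\sigma$. So
\begin{equation}\label{inv}
\sigma\big(a_j((A^\varepsilon)^2)\big)=\sigma\big(a_j(A_{\varepsilon^2}^2)\big).
\end{equation}
Write $e_i=\sum_lX_i^l(y,v)\partial_l$ with $\partial_l=\partial/\partial v^l$. The
matrix $(X_i^l(y,0))$ is the identity. The operator $A^\varepsilon$ is given by
\eqref{delta} with $t=1$, after two substitutions:
\begin{itemize}
\item $\nabla_\xi$, $\omega$ and $\theta$ are replaced by their pull-backs under
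$p\circ m_\varepsilon$;
\item $e_i$ is replaced by $\sum_lX_i^l(y,\varepsilon v)\partial_l$, which
corresponds to $\varepsilon e_i$.
\end{itemize}
All these objects are smooth in $\varepsilon$ at $\varepsilon=0$, and
$p\circ m_0=q$. Writing $\iota_i=\iota_{\partial_i}$, we get
\[A^0=d-\sum_i\iota_i\partial_i+\sum_{i,j}q^*\omega_{ij}\wedge\iota_i\iota_j,\]
where $d$ is twisted by $q^*\nabla_\xi$. The terms of the two sums anticommute
with one another and have square zero. Moreover $[d,\iota_i]=\partial_i$,
$\omega(y_0)=0$, and $d\omega(y_0)$ is the curvature matrix $R^Z$ of
$\nabla_{TZ}$. So on the fibre over $y_0$,
\[(A^0)^2=-\sum_i\partial_i^2+R^\xi(y_0)+\sum_{i,j}R^Z_{ij}(y_0)\,\iota_i\iota_j.\]

\emph{Step 4: the limit.}
This operator has constant coefficients. Its heat expansion on the diagonal is
that of
\[(4\pi s)^{-n/2}\,e^{-sR^\xi}\exp\Big(-s\sum R^Z_{ij}\iota_i\iota_j\Big).\]
Only the term containing $\iota_1\cdots\iota_n$ contributes to $\sigma$. For odd
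$n$ there is no such term. For $n=2m$, the last exponential contains
$(-2s)^m\operatorname{Pf}(R^Z)\,\iota_1\cdots\iota_n$, and
$\iota_1\cdots\iota_n\,dv^1\cdots dv^n=(-1)^m$. In both cases
\[\sum_js^{j-n/2}\sigma\big(a_j((A^0)^2)\big)
=e(\nabla_{TZ})\operatorname{Tr}e^{-sR^\xi}.\]
By (H2), $a_j((A^\varepsilon)^2)$ is continuous at $\varepsilon=0$. Hence, by
\eqref{hom} and \eqref{inv}, $\varepsilon^{2j-n-k}\rho_{j,k}$ converges to the part
of $\sigma(a_j((A^0)^2))$ of degree $n+k$. It follows that $\rho_{j,k}=0$ for
$2j<n+k$. For $2j=n+k$, it follows that $\rho_{j,k}$ is the part of degree $n+k$ of
$e(\nabla_{TZ})\operatorname{Tr}e^{-R^\xi}$. With \eqref{exp}, this proves the
first assertion.

\emph{Step 5: the form $\beta$.}
Pull the family back to $B\times(0,\infty)$, with last coordinate $r$. Give $TZ$
the metric $g^Z/r$ and the connection $\nabla_{TZ}-dr/2r$. In the frame
$\sqrt r\,e_i$ the matrix $\omega$ is unchanged, so the Euler form has no $dr$
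component. Since $\iota_{e_i}^2=0$, the operator $\delta$ becomes $r\delta$. The
curvature at time $t$ is thus $A_{tr}^2+t\,dr\wedge\delta$, and the $dr$ component
of its Chern character at $r=1$ is $-t\beta(A_t)$. By the first assertion, this
is $\mathcal O(t^{1/2})$.
\end{proof}

\subsection{Links and invertible operators:}\label{s:links}
We recall the definitions of \cite[\S\S2.1.2, 3.1]{Be1}. A link between
$E^+-E^-$ and $F^+-F^-$ is an isomorphism
$E^+\oplus F^-\oplus K\to E^-\oplus F^+\oplus K$, taken up to isotopy and addition
of identity maps.

\emph{Suitable data} consist of bundles $\eta^\pm$ on $B$ and a smooth family
$\psi\colon\cE^+\oplus\eta^+\to\cE^-\oplus\eta^-$ of finite rank smoothing operators,
such that the kernel $\cH^+$ of $D^++\psi$ and the kernel $\cH^-$ of its adjoint
are vector bundles. They give the representative
$(\cH^+\oplus\eta^-)-(\cH^-\oplus\eta^+)$ of $\pi^{\rm Eu}_*[\xi]$. The canonical
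links between representatives are composed of the following moves and their
inverses.
\begin{itemize}
\item[(a)] Add to $\eta^\pm$ bundles on which $\psi$ acts by zero.
\item[(b)] Take suitable data over $B\times[0,1]$ and transport along $[0,1]$.
The same move carries links along when metrics or connections are deformed.
\item[(c)] Add to $\eta^+$ a bundle $\lambda$, with a map
$\varphi\colon\lambda\to\cE^-\oplus\eta^-$ making $D^++\psi+\varphi$ onto. The link
comes from the exact sequence
$0\to\cH^+\to\operatorname{Ker}(D^++\psi+\varphi)\to\lambda\to\cH^-\to0$.
\end{itemize}

A \emph{taming} is a bundle $L$ on $B$ with a family of invertible operators
\[T=D^++V\colon\ \cE^+\oplus F^-\oplus L\longrightarrow\cE^-\oplus F^+\oplus L,\]
where $V$ is a smooth family of smoothing operators. Two tamings are
\emph{equivalent} if they become homotopic after identity maps are added. Here a
homotopy means a taming over $B\times[0,1]$.

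The link $[\ell]$ of the theorem gives a taming with
$L=\eta^+\oplus\eta^-\oplus K$. It is the direct sum of the two isomorphisms
\begin{align*}
D^++\psi&\colon(\cH^+)^\perp\to(\cH^-)^\perp,\\
\ell^{-1}&\colon\cH^+\oplus\eta^-\oplus F^-\oplus K\to\cH^-\oplus\eta^+\oplus F^+\oplus K.
\end{align*}

\begin{lemma}\label{l:taming}
Up to equivalence, $T$ depends only on $[\ell]$, and it is unchanged when
$[\ell]$ is composed with a canonical link.
\end{lemma}
\begin{proof}
Isotopies of $\ell$ and move (b) give homotopies of $T$. Stabilising $\ell$ and
move (a) add identity maps to $T$.

In move (c), shrink the component of $\varphi$ in $(\cH^-)^\perp$ linearly to
zero. This preserves surjectivity, so we may assume that
$\lambda=\lambda'\oplus\cH^-$ and that $\varphi$ is the projection on $\cH^-$. The
new link is then $\ell\oplus{\rm Id}_{\lambda'}$. The new taming is
$T\oplus{\rm Id}_\lambda$ followed by the exchange of the two copies of $\cH^-$ in
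the target. A path in $U(2)$ joins this exchange to the identity.
\end{proof}

\subsection{The transgression form:}
Given a taming, put $G^+=F^-\oplus L$ and $G^-=F^+\oplus L$. Choose hermitian
metrics on them. Let $\nabla_G$ be formed from $\nabla_{F^\pm}$ and one connection
on $L$, used on both copies. Define a path of superconnections on $\cE\oplus G$ by
\[\BB_t=\begin{cases}
A_t\oplus\nabla_G&0<t\le1,\\
A\oplus\nabla_G+W_t&1\le t\le2,\\
u^{1/2}\,u^{-N_H/2}\,\BB_2\,u^{N_H/2}&u=t-1\ge1.
\end{cases}\]
One may take $W_t=(t-1)(V+V^*)$. In \S\ref{s:flat} it will be convenient to allow
any piecewise smooth path of odd forms on $B$ with values in smoothing
operators, such that $W_1=0$ and the part of $W_2$ of horizontal degree $0$ is
$V+V^*$.

\begin{lemma}\label{l:large}
As $t\to\infty$, $\ch(\BB_t)$ and $\beta(\BB_t)$ decay exponentially with all
derivatives.
\end{lemma}
\begin{proof}
The curvature $\BB_t^2$ is conjugate to $u\BB_2^2$ by $u^{N_H/2}$, and
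$\partial_t\BB_t$ is a finite sum of fixed fibrewise operators times powers of
$u$. So it is enough to show that the kernel of $e^{-u\BB_2^2}$ decays
exponentially with all derivatives.

Work in a local trivialisation over $B$, with $L^2$ operator norms. Write
$Q=e^{-\BB_2^2}=Q_0+Q'$, where $Q'$ raises the horizontal degree and
$Q_0=e^{-(T+T^*)^2}$. Since $T$ is invertible, $\|Q_0\|\le c<1$ locally uniformly.
A product containing more than $\dim B$ factors $Q'$ vanishes, so
$\|Q^k\|\le Ck^{\dim B}c^k$. By the Leibniz rule, each derivative of $Q^k$ along
$B$ satisfies such a bound with a higher power of $k$. Finally,
$e^{-u\BB_2^2}=Q\,Q^k\,e^{-s\BB_2^2}$ with $s\in[1,2]$, and the two outer factors
are smoothing by (H1).
\end{proof}

\begin{definition}
Put $\displaystyle\tau_0=\int_0^\infty\beta(\BB_t)\,dt$.
\end{definition}
The integral converges by Proposition \ref{p:local} and Lemma \ref{l:large}.
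These two results and \eqref{quillen} show that $\tau_0$ satisfies \eqref{main}.
Every step of the construction commutes with pull-backs and direct sums, so
$\tau_0$ satisfies (i) and (ii).

To compare different choices, join them over $B\times[0,1]$. For a form
$\widetilde\tau$ on this product, Stokes' formula gives
\begin{equation}\label{stokes}
\widetilde\tau|_{B\times\{1\}}-\widetilde\tau|_{B\times\{0\}}
=\int_{[0,1]}d\widetilde\tau\qquad\text{modulo exact forms.}
\end{equation}
Suppose that $\widetilde\tau$ satisfies \eqref{main} and that $\nabla_\xi$,
$\nabla_{TZ}$, $\nabla_{F^\pm}$ are constant along $[0,1]$. Then the right hand
side of \eqref{stokes} is zero. So the class of $\tau_0$ does not depend on the
hermitian metrics, the connection on $L$ or the path $W_t$, and it is invariant
under homotopies of $T$.

Adding an identity map ${\rm Id}_{L'}$ to $T$ does not change $\tau_0$ either. On
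the new summand $L'\oplus L'$, with the linear path $W_t$, the curvature is
diagonal and $\partial_t\BB_t$ is off-diagonal, so $\beta=0$. By Lemma
\ref{l:taming}, the class of $\tau_0$ depends only on the data of the theorem and
satisfies (v).

\subsection{Reality and odd dimensional fibres:}
It remains to secure (iii) and (iv). Write $\cs(\nabla^0,\nabla^1)$ for the
Chern-Simons class, whose differential is $\ch(\nabla^1)-\ch(\nabla^0)$. For a
link $f$ between virtual bundles with connections, put
$\cs(f)=\cs(\nabla,f^*\nabla')$. Here $\nabla$ and $\nabla'$ are the direct sum
connections on the source and the target, with the same connection on both
copies of $K$.

\begin{proof}[End of the proof of the theorem]
\emph{Suppose that $n$ is even.} Choose hermitian metrics on $\xi$ and $F^\pm$,
carry $[\ell]$ along the segment from $\nabla_\xi$ to $\nabla_\xi^*$, and put
\begin{equation}\label{even}
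\tau=\tfrac12\Big(\tau_0(\nabla_\xi,\nabla_{F^\pm},[\ell])
+\overline{\tau_0(\nabla_\xi^*,\nabla_{F^\pm}^*,[\ell])}\Big).
\end{equation}
The Euler form is real and $\overline{\ch(\nabla^*)}=\ch(\nabla)$, so $\tau$
satisfies \eqref{main}. By \eqref{stokes} it is independent of the metrics. It
inherits (i), (ii) and (v) from $\tau_0$. If the connections preserve some
metrics, choose those metrics. Then $\tau=\operatorname{Re}\tau_0$, which proves
(iii).

\emph{Suppose that $n$ is odd.} The canonical link in (iv) joins each
representative to $0-0$, compatibly with the canonical links between
representatives. It is defined in \cite[\S3.2.3 and Lemma 10]{Be1} from the
fibrewise Hodge operator and transport along $[0,1]$, with the help of auxiliary
bundles on whose choice it does not depend. Such choices can be pulled back and
added, so this link commutes with pull-backs and direct sums. Composing it with
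$[\ell]$ gives a link $f\colon F^+\oplus K\to F^-\oplus K$. Put
\begin{equation}\label{odd}
\tau=\cs(f).
\end{equation}
Then $d\tau=\ch(\nabla_{F^-})-\ch(\nabla_{F^+})$, which is \eqref{main} because
$e(\nabla_{TZ})=0$. Properties (i), (ii) and (iii) hold for every Chern-Simons
class. In the situation of (iv), $f$ is the class of the identity, so $\tau=0$.
In the situation of (v), $f$ is unchanged.
\end{proof}

\section{Applications:}\label{s:appl}
\subsection{Anomaly formulae:}
Both $\tau$ and $\tau_0$ satisfy \eqref{main} and (i). Hence \eqref{stokes} gives,
for either of them, the effect of a change of connections:
\begin{equation}\label{anom1}
\begin{aligned}
\tau^1-\tau^0={}&\int_Z\Big(e(\nabla^0_{TZ})\,\cs(\nabla_\xi^0,\nabla_\xi^1)
+\widetilde e(\nabla^0_{TZ},\nabla^1_{TZ})\ch(\nabla^1_\xi)\Big)\\
&-\cs(\nabla^0_{F^+},\nabla^1_{F^+})+\cs(\nabla^0_{F^-},\nabla^1_{F^-}),
\end{aligned}
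\end{equation}
where $\widetilde e$ is the Chern-Simons class of the Euler form.

Now let $(F_1^\pm,[\ell_1])$ and $(F_2^\pm,[\ell_2])$ be two choices on $B$, and let
$f\colon F_1^+\oplus F_2^-\oplus K\to F_1^-\oplus F_2^+\oplus K$ be the resulting link
between them. Then, again for both forms,
\begin{equation}\label{anom2}
\tau(F_1^\pm,[\ell_1])-\tau(F_2^\pm,[\ell_2])=\cs(f).
\end{equation}
Indeed, adding the same bundle with connection to $F^+$ and $F^-$ changes neither
form. Add $F_2^-\oplus K$ to the first pair and $F_1^-\oplus K$ to the second. Then
$f$ identifies the two sets of data except for one connection, and \eqref{anom1}
applies.

\subsection{Flat bundles:}\label{s:flat}
\begin{proposition}\label{p:flat}
Suppose that $\nabla_\xi$ is flat. Let $F^\pm=\cH^\pm$ be the bundles of harmonic
forms, with their Gauss-Manin connections, and let $\ell$ be the identity. Then
$\tau_0=0$ and $\tau=0$ modulo exact forms.
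\end{proposition}
\begin{proof}
We begin with the homological perturbation lemma \cite{Gu}, in the case needed.
Let $P$ be the projection on $\cH=\operatorname{Ker}D$. Put
$\gamma=d_Z^*D^{-2}(1-P)$ and $d'=d_M-d_Z$. The forms $\alpha\in\Omega(B,\cE)$ with
$\gamma\alpha=\gamma d_M\alpha=0$ make a graded $\Omega(B)$-module $S$, stable under
$d_M$. Since $[d_Z,\gamma]=1-P$ and $\gamma^2=\gamma P=P\gamma=0$, we have
$\alpha\in S$ if and only if $(1+\gamma d')\alpha=P\alpha$. So
$P\colon S\to\Omega(B,\cH)$ is bijective, with inverse $I=\sum_k(-\gamma d')^k$. It
carries $d_M$ to a flat superconnection $Pd'I$ on $\cH$. This is the Gauss-Manin
connection plus terms which strictly lower the degree in $\cH$.

Grade $G$ by $G^k=\cH^{k+1}$. The mapping cone of $I$ is a superconnection
\[\BB'=d_M\oplus\nabla_G+a+I\]
on $\cE\oplus G$, of total degree $1$ and square zero, where $a$ acts on $G$ and
strictly lowers its degree. For the taming attached to $\ell$, the operator
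$V+V^*$ is the sum of the inclusion $G\to\cE$, which is the leading term of $I$,
and of $P\colon\cE\to G$, which has degree $-1$. Let $W_t$ go linearly from $0$ to
$a+I$, and then linearly to $a+I+P$.

If a superconnection is the sum of a flat one of total degree $1$ and an operator
of total degree $-1$, its heat operator has components of degree $\le0$ only.
The supertrace of an operator of negative total degree is zero. So $\beta$
vanishes as long as only the part of degree $-1$ varies. This covers
$0<t\le1$ and the second segment of $W_t$.

On the first segment, $\BB_t$ is triangular with respect to $\cE\oplus G$. Only
$a$ contributes to $\beta$, and its contribution is zero because it strictly
lowers the degree in $G$.

For $t\ge2$, put $N_V=N-N_H$. Then
$\BB_t=u^{N_V/2}\big(\BB'+u(\delta+P)\big)u^{-N_V/2}$. Only the conjugation
contributes to $\beta$, and it gives the exact form
$-\frac1{2u}\phi\,d\Str(N_Ve^{-\BB_t^2})$, whose primitive decays exponentially.
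Hence $\tau_0$ is exact.

We turn to $\tau$. By \eqref{anom1} and \eqref{anom2}, the class
$\kappa=\tau-\tau_0$ does not depend on the connections, on $F^\pm$ or on $[\ell]$.
For the flat data, $\tau=\kappa$ by what precedes.

The class $\kappa$ is purely imaginary. For even $n$, this is seen by computing
\eqref{even} with unitary connections. For odd $n$, compute $\kappa$ by \eqref{odd}
for both flat connections $\nabla_\xi$ and $\nabla_\xi^*$. The Hodge operator
identifies their harmonic forms and reverses parity. It takes one canonical link
to the opposite of the other \cite[end of \S3.2.3]{Be1}. By Poincar\'e duality, it
takes one Gauss-Manin connection to the adjoint of the other. So
$\kappa=-\overline\kappa$.

Finally, put $\nabla^u=\frac12(\nabla+\nabla^*)$. By (iii) and \eqref{anom1},
$\operatorname{Im}\tau$ is the imaginary part of
\[\int_Ze(\nabla_{TZ})\,\cs(\nabla_\xi^u,\nabla_\xi)
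-\cs(\nabla^u_{\cH^+},\nabla_{\cH^+})+\cs(\nabla^u_{\cH^-},\nabla_{\cH^-}).\]
The theorem of Bismut and Lott \cite[Theorem 3.17 and Proposition 1.14]{BL} states
that this imaginary part is exact. Hence $\tau=0$.
\end{proof}

\begin{remark*}
The last step is the only use of \cite{BL} in this paper, and \cite{Be2} invokes
the same theorem for the same purpose. By Proposition \ref{p:flat} and the
uniqueness statement of \cite[\S2.7.2]{Be2}, our $\tau$ equals Berthomieu's when
$\xi$ has vanishing rational Chern classes. Their equality for arbitrary $\xi$ is
neither claimed nor needed.
\end{remark*}

\subsection{Direct image for free multiplicative $K$-theory:}
The group $\widehat K_{\rm ch}$ of \cite{Be1} is generated by triples
$(E,\nabla,\alpha)$, where $\alpha$ is an odd form modulo exact forms. The relations
are additivity and
$(E,\nabla^0,\alpha)=(E,\nabla^1,\alpha+\cs(\nabla^0,\nabla^1))$. It carries the
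characters $\widehat{\ch}=\ch(\nabla)-d\alpha$ and
$\mathfrak B=\cs(\nabla^*,\nabla)-2i\operatorname{Im}\alpha$.

\begin{corollary}
The formula
\[\pi_!^{\rm Eu}(\xi,\nabla_\xi,\alpha)=
\Big(F^+,\nabla_{F^+},\int_Ze(\nabla_{TZ})\alpha\Big)-(F^-,\nabla_{F^-},\tau)\]
defines a morphism $\widehat K_{\rm ch}(M)\to\widehat K_{\rm ch}(B)$, which is zero
for odd $n$. It is compatible with the direct image of flat bundles, and
\[\widehat{\ch}\circ\pi_!^{\rm Eu}=\int_Ze(\nabla_{TZ})\,\widehat{\ch},\qquad
\mathfrak B\circ\pi_!^{\rm Eu}=\int_Ze(\nabla_{TZ})\,\mathfrak B.\]
\end{corollary}
\begin{proof}
The image is independent of $F^\pm$ and $[\ell]$ by \eqref{anom2}. The relations
are respected by (ii) and \eqref{anom1}. The vanishing follows from (iv), the
statement on flat bundles from Proposition \ref{p:flat}, and the formula for
$\widehat{\ch}$ from \eqref{main}. For $\mathfrak B$, take $\nabla_{F^\pm}$ unitary.
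Then
\[2i\operatorname{Im}\tau=\tau(\nabla_\xi)-\tau(\nabla_\xi^*)
=\int_Ze(\nabla_{TZ})\,\cs(\nabla_\xi^*,\nabla_\xi)\]
by the definition of $\tau$ and \eqref{anom1}, which gives the formula.
\end{proof}

\subsection{Grothendieck-Riemann-Roch for relative $K$-theory:}
A generator $x$ of $K^0_{\rm rel}(M)$ consists of flat bundles $E_0$, $E_1$ and a
smooth isomorphism $f\colon E_0\to E_1$. Its Nadel class is
$\mathcal N_{\rm ch}(x)=\cs(f)$. Its direct image $\pi_*x$ consists of the two
cohomology bundles and the link $\pi_*f$ obtained by transport along a path from
$\nabla_{E_0}$ to $f^*\nabla_{E_1}$ \cite{Be1}.

\begin{corollary}
$\mathcal N_{\rm ch}(\pi_*x)=\int_Ze(\nabla_{TZ})\,\mathcal N_{\rm ch}(x)$ in
$H^{\rm odd}(B,\mathbb C)$.
\end{corollary}
\begin{proof}
By \eqref{anom1} and \eqref{anom2}, the forms $\tau_0$ of $E_1$ and $E_0$ differ by
$\int_Ze(\nabla_{TZ})\,\cs(f)-\cs(\pi_*f)$. Both are exact by Proposition
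\ref{p:flat}.
\end{proof}
This proof involves only $\tau_0$. Unlike the one in \cite{Be2}, it does not depend
on the theorem of Bismut and Lott.

\end{document}
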